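\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{A short proof of the topological splitting theorem for aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kar and Niblo proved that, under two conditions on $\pi_1(N)$, a $\pi_1$-injective map $N^n\to M^{n+1}$ of closed orientable aspherical manifolds is, up to homotopy equivalence, a finite cover followed by an embedding. We give a simpler proof. A count of cosets splits the fundamental group, and cutting and pasting in the universal cover replaces Cappell's splitting theory. The argument works for every $n\geq 6$, even or odd.
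\end{abstract}
\maketitle

\section{Introduction}

\textit{\textbf{Conventions}: Manifolds are topological and submanifolds are locally flat. Coefficients are integral unless shown, and $(-1)$-connected means non-empty. A group has \emph{property FW} if each of its cellular actions on a CAT(0) cube complex, of finite or infinite dimension, has a fixed point. A group \emph{splits over $C$} if it is an amalgam $G_1*_CG_2$ with $G_1\neq C\neq G_2$, or any HNN extension $G_1*_C$.}
\medskip

An essential map in codimension one can sometimes be exchanged for an embedding. The sphere and torus theorems are the classical instances in dimension three, and Kar and Niblo \cite{KN} found the following counterpart in high dimensions. Our purpose is to give it a simpler proof. It is stated in \cite{KN} for even $n$, but parity plays no part below.

\begin{theorem}\label{main}
Let $N^n$, $n\geq 6$, be a closed, orientable, aspherical manifold such that
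\begin{enumerate}
\item $\pi_1(N)$ has property FW, and
\item $\widetilde{K}_0(\Z C)=0$ for every torsion free group $C$ containing $\pi_1(N)$ with finite index.
\end{enumerate}
Let $j\colon N\to M$ be a $\pi_1$-injective map to a closed, orientable, aspherical manifold $M^{n+1}$. Then there is a homotopy commutative diagram
\[
\xymatrix{N\ar[rr]^j\ar[d]_{h'}&&M\\ N_0\ar[r]^p&N'\ar[r]^i&M'\ar[u]_h}
\]
in which $N_0$ and $M'$ are closed, orientable, aspherical manifolds, $h$ and $h'$ are homotopy equivalences, $p$ is a finite cover and $i$ is a two sided embedding.
\end{theorem}

As in \cite{KN}, the proof has an algebraic stage, which uses Condition (1), and a topological stage, which uses Condition (2). The outcome of the first is Kar and Niblo's splitting theorem for Poincar\'e duality groups, in the following form.

\begin{theorem}\label{PD}
Let $G$ be an orientable $PD^{n+1}$ group and $H$ an orientable $PD^n$ subgroup with property FW. Then $G$ acts on a tree $T$ with no vertex of valence one, transitively on unoriented edges, so that the stabiliser $C$ of some oriented edge contains $H$ with finite index. In particular $G$ splits over $C$.
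\end{theorem}

The proof in \cite{KN} applies Niblo's generalisation of Stallings' theorem to split $G$ over a subgroup commensurable with $H$. It then goes through the possible types of Poincar\'e duality pair to place $H$ inside the edge group. We keep the opening moves: a bi-invariant almost invariant set, obtained from a fixed point as in Sageev \cite{Sageev}, and the analysis of its corners due to Kropholler and Roller \cite{Kropholler,KR}. We then order its translates by counting cosets and read off the tree from Dunwoody's lemma, so that $H$ fixes an edge by construction. The order is a variant of the almost inclusion used by Scott and Swarup \cite{SS}, and the count is the familiar transfer character of a commensurated set \cite{Cornulier}.

The larger saving is in the second stage. There \cite{KN} relies on three parts of Cappell's work \cite{Cappell}: ambient surgery on a hypersurface in $M$, the structure of the intersection form on the surgery kernel, and the nilpotent normal cobordism. We need none of these, because \emph{we do not keep the hypersurface embedded in $M$}. Each oriented edge of $T$ determines a half-space in $\tM$. We improve these half-spaces separately, asking only that adjacent ones stay disjoint. If a handle to be added to one of them runs into another, we drill a tunnel for it (Lemma \ref{tunnel}). When every half-space retracts to its boundary, deleting half-spaces leaves compact cores of the covers of $M$ corresponding to the vertex and edge groups, and $M'$ is the union of these cores.

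The shape of $M'$ was suggested by the far end of Cappell's cobordism. The treatment of a single half-space follows the method of Browder, Levine and Livesay \cite{BLL} and Siebenmann \cite{Siebenmann} for ends of manifolds (compare Guilbault's homotopy collars \cite{Guilbault}), with homological arguments from Wall \cite[Chapter 2]{Wall}. We give these arguments in full. Beyond textbook algebraic topology, we quote only Dunwoody's lemma and the general facts about topological manifolds listed at the start of Section \ref{handles}.

Section \ref{groups} contains the proof of Theorem \ref{PD}. Section \ref{handles} deals with a single half-space, and Theorem \ref{main} is proved in Section \ref{proof}.

\section{A tree for Poincar\'e duality groups}\label{groups}

Let $G$ and $H$ be as in Theorem \ref{PD}; see \cite[Chapter VIII]{Brown} for background. Let $\Gamma$ be a locally finite Cayley graph of $G$, with $G$ acting on the left, and write $X^*$ for the complement of a set $X$. For $K\leq G$, a subset of $G$ is \emph{$K$-finite} if it lies in finitely many cosets $Kx$.

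If $K\leq H$, then $H_n(K)\cong H_n(H;\Z[H/K])\cong H^0(H;\Z[H/K])$. This group is $\Z$ if $K$ has finite index in $H$, and $0$ otherwise. Consequently
\begin{equation}\label{index}
\text{a subgroup of two conjugates of $H$ has finite index in both or in neither.}
\end{equation}
Applied to $H\cap xHx^{-1}$, this says that $HxH$ contains finitely many left cosets of $H$ exactly when it contains finitely many right cosets. Hence
\begin{equation}\label{cosets}
\text{a set $Q=QH$ is $H$-finite if and only if $HQ/H$ is finite.}
\end{equation}

\begin{lemma}\label{ends}
For $K\leq H$ the graph $K\backslash\Gamma$ has at most two ends. It has one end if $[H:K]=\infty$, and two if $K=H$.
\end{lemma}

\begin{proof}
Since $H_{n+1}(K)=0$, the index of $K$ in $G$ is infinite. Let $P$ be the module of functions $K\backslash G\to\Z$ and $F$ the submodule of finitely supported ones. Then $(P/F)^G$ is the group of locally constant integer functions on the space of ends. By duality and Shapiro's lemma, the cohomology sequence of $F\to P\to P/F$ begins
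\[
0\to\Z\to (P/F)^G\to H_n(K)\to\Hom(K,\Z).
\]
We have computed $H_n(K)$, and $\Hom(H,\Z)=0$ by property FW.
\end{proof}

Choose a set $A\subset H\backslash G$ joined to $A^*$ by finitely many edges, with both $A$ and $A^*$ infinite. The functions $H\backslash G\to[0,1]$ which differ from the indicator $1_A$ at finitely many points form a CAT(0) cube complex, an increasing union of cubes. The group $H$ acts on it through right multiplication, and so fixes some function $\phi$. Let $B\subset G$ be the preimage of $\phi^{-1}(1)$. Then $B=HBH$, neither $B$ nor $B^*$ is $H$-finite, and every edge from $B$ to $B^*$ lies within some fixed distance $\rho$ of $H$.

The \emph{corners} of two sets $X,Y$ are the four intersections of $X$ or $X^*$ with $Y$ or $Y^*$.

\begin{lemma}\label{corner}
For $g\in G$, let $X$ be whichever of $B,B^*$ misses $gH$, and let $Y$ be whichever of $gB,gB^*$ misses $H$.
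\begin{enumerate}
\item[(a)] $X\cap Y=\emptyset$ for all but finitely many cosets $gH$.
\item[(b)] For every $g$, some corner of $B$ and $gB$ has finite image in $G/H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=X\cap Y$ and $K=H\cap gHg^{-1}$, so that $Q=KQH$. Suppose that an edge leaves $Q$ at $x\in Q$. If it leaves $X$, then a path of length at most $\rho$ joins $x\in Y$ to $H\subset Y^*$. This path leaves $Y$, so $x$ is within $2\rho$ of both $H$ and $gH$. By symmetry the same is true if the edge leaves $Y$. The set of points within $2\rho$ of both $H$ and $gH$ is a finite union of sets $Ha\cap gHb$, each empty or a coset $Kc$. Thus only finitely many edges leave $K\backslash Q$.

Suppose that $[H:K]=\infty$. Then $Q$ is $K$-finite by Lemma \ref{ends}, because $Q^*\supset X^*$ is not. If $x\in Q$, then $xH\subset Q$ is $K$-finite, so $K\cap xHx^{-1}$ has finite index in $xHx^{-1}$. This contradicts \eqref{index}. Hence $Q=\emptyset$.

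Suppose that $[H:K]<\infty$, that is, that the $H$-orbit of $gH$ is finite. If $gH$ is further than $4\rho$ from $H$, then no edge leaves $Q$, and $Q=\emptyset$. The remaining cosets lie in finitely many finite $H$-orbits, which proves (a). Moreover, in this case the four corners give disjoint subsets of $K\backslash\Gamma$, each left by finitely many edges. By Lemma \ref{ends} one of them is finite, and (b) follows from \eqref{cosets}.
\end{proof}

We recall Dunwoody's description of trees by partial orders.

\begin{lemma}[{\cite[Theorem 2.1]{Dunwoody}}]\label{tree}
Let $E$ be a partially ordered set with an order reversing involution $e\mapsto\bar e\neq e$. Suppose that, for all $d,e\in E$,
\begin{enumerate}
\item[(i)] one of $d\leq e$, $d\leq\bar e$, $\bar d\leq e$, $\bar d\leq\bar e$ holds;
\item[(ii)] $d\leq e$ and $d\leq\bar e$ do not both hold;
\item[(iii)] only finitely many $c$ satisfy $d\leq c\leq e$.
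\end{enumerate}
Then $E$ is, in a natural way, the set of oriented edges of a tree in which $d\leq e$ if and only if some reduced path begins with $d$ and ends with $e$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{PD}]
Regard the sets $gB$ and $gB^*$, $g\in G$, as subsets of $G/H$. They are infinite by \eqref{cosets}. For two of them, define
\[
X\leq Y\quad\Longleftrightarrow\quad X\setminus Y\text{ is finite and }|X\setminus Y|\leq|Y\setminus X|.
\]
Equivalently, $1_Y-1_X$ is negative at only finitely many points and its sum lies in $[0,\infty]$. So $\leq$ is transitive. It is also $G$-invariant, extends inclusion and is reversed by complementation. Identify $X$ with $Y$ when $X\leq Y\leq X$, and let $E$ be the resulting partially ordered set, with complementation as involution.

If $X\setminus Y$ is finite then $X\leq Y$ or $X^*\leq Y^*$, so (i) follows from Lemma \ref{corner}(b). If $X\leq Y$ and $X\leq Y^*$ then $X$ is finite, which is false. This gives (ii), and also $\bar e\neq e$.

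For (iii), fix $X$ and $Y$. We show that only finitely many cosets $gH$ have $X\leq Z\leq Y$ with $Z=gB$ or $Z=gB^*$. By Lemma \ref{corner}(a), after discarding finitely many cosets we may assume that $Z$ has an empty corner with $X$ and an empty corner with $Y$. As $X\setminus Z$ is finite, $X\cap Z$ and $X^*\cap Z^*$ are infinite. So $X\setminus Z$ or $Z\setminus X$ is empty, and in either case $X\leq Z$ forces $X\subset Z$. Likewise $Z\subset Y$. A fixed path in $\Gamma$ from $X$ to $Y^*$ must therefore leave $Z$, and so pass within $\rho$ of $gH$. This allows only finitely many cosets $gH$.

Lemma \ref{tree} now gives a $G$-tree $T$ with one orbit of unoriented edges. The stabiliser $C$ of the class of $B$ contains $H$, and $C/H$ is finite by the case $X=Y=B$ of the last paragraph. By Lemma \ref{corner}(a), for all but finitely many of the cosets $gH\subset B$ one of $gB,gB^*$ is contained in $B$, and only finitely many cosets give a set identified with $B$. So the class of $B$ is not minimal, and similarly neither is that of $B^*$. Hence $T$ has no vertex of valence one. Subdividing $T$ if there are inversions, we obtain a splitting of $G$ over $C$.
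\end{proof}

\section{Prerequisites from handle theory}\label{handles}

We use the following facts about a topological manifold $U$ of dimension $m\geq 7$.

\smallskip
\noindent\textbf{General position} \cite{Dancis}. A map to $U$ from a finite disjoint union of $r$-discs, $2r<m$, can be approximated by a locally flat embedding.

\smallskip
\noindent\textbf{Product neighbourhoods} \cite{RS}. A locally flat disc of codimension at least three, either interior to $U$ or properly embedded, has a product neighbourhood.

\smallskip
\noindent\textbf{Transversality} \cite[Essay III]{KS}, \cite{Quinn}. A real function on $U$ can be made transverse to a given value by a small homotopy. If a submanifold $D$ has a product neighbourhood $D\times\mathbb{R}^q$, then a small isotopy puts any hypersurface, near a given compact part of $D$, in the form $F\times\mathbb{R}^q$ with $F$ a hypersurface in $D$. These statements hold in every dimension $m$.

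\smallskip
\noindent\textbf{Embedding discs} (Pedersen \cite[Theorem 1]{Pedersen}, extending a PL theorem of Hudson). If $r\leq m-3$ and $(U,\partial U)$ is $(2r-m+1)$-connected, then every element of $\pi_r(U,\partial U)$ is represented by a locally flat, properly embedded disc.

\smallskip
Throughout this section $M^{n+1}$ is orientable and aspherical, $n\geq 6$, and $C\leq\pi_1(M)$ is a finitely presented $PD^n$ group.

\begin{definition}
A \emph{half-space} for $C$ is a $C$-invariant codimension zero submanifold $R\subset\tM$, closed as a subset, such that $\partial R/C$ is compact and neither $R/C$ nor its complement is relatively compact in $\tM/C$.
\end{definition}

We say that a set of singular $k$-spheres \emph{fills} a $C$-space if attaching $(k+1)$-cells along all their $C$-translates makes the space $k$-connected.

\begin{lemma}\label{finite}
Let $R$ be a half-space.
\begin{enumerate}
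\item[(a)] The first non-zero homology module of $(R,\partial R)$ is finitely generated over $\Z C$.
\item[(b)] If $\partial R$ is $(k-1)$-connected, $0\leq k\leq2$, then some finite set of $k$-spheres in $\partial R$ fills both $\partial R$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be $\tM$ or $R$. If $H_q(X,\partial R)=0$ for $q<r$, then for every $\Z C$-module $\Lambda$
\begin{equation}\label{hom}
H^r(X/C,\partial R/C;\Lambda)\cong\Hom_C(H_r(X,\partial R),\Lambda).
\end{equation}
For $X=\tM$ the left side commutes with direct limits in $\Lambda$, in every degree, since $C$ has type FP and $\partial R/C$ is compact. The same follows for $X=R$, since by excision its cohomology is a natural direct summand. So in both cases $H_r(X,\partial R)$ is finitely generated. This proves (a).

For $k=0$, finitely many orbits of arcs connect $\partial R$, because it has finitely many orbits of components and $C$ is finitely generated. For $k=1$, the group $\pi_1(\partial R)$ is the kernel of a surjection from the finitely generated group $\pi_1(\partial R/C)$ to the finitely presented group $C$, so it is the normal closure of a finite set. For $k=2$, the module $\pi_2(\partial R)\cong H_3(\tM,\partial R)$ is finitely generated by the previous paragraph. Thus finitely many spheres fill $\partial R$.

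The same spheres fill $R$, because $\tM$ is contractible. Indeed, every component of $R$ meets $\partial R$. If $\partial R$ is connected then $\pi_1(\partial R)$ normally generates $\pi_1(R)$, by van Kampen's theorem. Finally $H_2(\partial R)\to H_2(R)$ is onto, by the Mayer--Vietoris sequence.
\end{proof}

Suppose that $(R,\partial R)$ is $(r-1)$-connected, where $1\leq r\leq n-2$, and let $\alpha\in\pi_r(R,\partial R)$. Since $2r-n\leq r-1$, the class $\alpha$ is represented by an embedded disc in $R/C$. Remove from $R/C$ a product neighbourhood of this disc together with a collar of the boundary. Upstairs we obtain $R=Z\cup R'$, where $R'$ is a smaller half-space and $Z\cap R'=\partial R'$. We call this \emph{trimming $R$ along $\alpha$}.

The cobordism $Z/C$ has a single handle, of index $r$ as seen from $\partial R/C$ and of index $n+1-r$ as seen from $\partial R'/C$. Therefore
\begin{equation}\label{conn}
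(Z,\partial R')\text{ and }(R,R')\text{ are $(n-r)$-connected.}
\end{equation}
Also $H_*(R',\partial R')\cong H_*(R,Z)$, so the triple $(R,Z,\partial R)$ gives an exact sequence
\begin{equation}\label{triple}
\begin{split}
0\to H_{r+1}(R,\partial R)&\to H_{r+1}(R',\partial R')\to\Z C\\
&\xrightarrow{\ \alpha\ }H_r(R,\partial R)\to H_r(R',\partial R')\to0,
\end{split}
\end{equation}
and the relative homology is unchanged in all other degrees.

\begin{lemma}\label{boundary}
For $k\leq2$, finitely many trimmings turn a $k$-connected half-space into a $k$-connected half-space with $k$-connected boundary.
\end{lemma}

\begin{proof}
Suppose that $\partial R$ is $(l-1)$-connected, $0\leq l\leq k$. By Lemma \ref{finite} it is filled by $l$-spheres $S_1,\dots,S_s$. Trim along a disc in $R$ bounded by $S_1$. Then $Z$ is $(l-1)$-connected and is filled by $S_2,\dots,S_s$. The pairs in \eqref{conn} are $3$-connected, so $R'$ is $k$-connected, while $\partial R'$ is $(l-1)$-connected and is filled by $s-1$ spheres. Now induct on $s$, and then on $l$.
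\end{proof}

\begin{lemma}\label{collar}
If $\widetilde{K}_0(\Z C)=0$, then finitely many trimmings turn a $2$-connected half-space into a simply connected half-space which deformation retracts to its boundary.
\end{lemma}

\begin{proof}
By Lemma \ref{boundary} we may assume that both $R$ and $\partial R$ are $2$-connected. By \eqref{conn}, trimming with $3\leq r\leq n-3$ preserves this. For each such $r$ in turn, Lemma \ref{finite}(a), the Hurewicz theorem and \eqref{triple} allow us to kill $H_r(R,\partial R)$ one generator at a time. So we may also assume that $(R,\partial R)$ is $(n-3)$-connected.

Put $V=\partial R/C$ and let $\iota\colon V\to\tM/C$ be the inclusion. The closed, connected, orientable hypersurface $V$ has two non-compact sides, so some proper line crosses it exactly once. Hence $\iota_*[V]\in H_n(C)$ is primitive and of infinite order. It follows that $C$ is orientable, with fundamental class $\iota_*[V]$. For every $\Lambda$ the composite
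\[
H^q(\tM/C;\Lambda)\xrightarrow{\iota^*}H^q(V;\Lambda)\cong H_{n-q}(V;\Lambda)\xrightarrow{\iota_*}H_{n-q}(\tM/C;\Lambda)
\]
is therefore the duality isomorphism of $C$. For $q\geq n-2$ the map $\iota_*$ is bijective, as $\partial R$ is $2$-connected, and hence so is $\iota^*$. Thus $H^q(\tM/C,V;\Lambda)$ vanishes for $q\geq n-1$, and so does its summand $H^q(R/C,V;\Lambda)$.

Taking $\Lambda$ injective shows that $H_q(R,\partial R)=0$ for $q\geq n-1$. The only remaining module is $P=H_{n-2}(R,\partial R)$, which is finitely generated. By \eqref{hom} and the vanishing of $H^{n-1}$, the functor $\Hom_C(P,-)$ is exact. So $P$ is projective, and by hypothesis it is stably free.

By \eqref{triple}, trimming along $0\in\pi_{n-3}(R,\partial R)$ replaces $P$ by $P\oplus\Z C$, so we may assume that $P$ is free. Trimming along a basis element, with $r=n-2$, then lowers its rank by one and creates no other homology. By \eqref{conn} it keeps $R$ and $\partial R$ simply connected, so the step can be repeated until $H_*(R,\partial R)=0$. Whitehead's theorem completes the proof.
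\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Apply Theorem \ref{PD} to $G=\pi_1(M)$ and $H=j_*\pi_1(N)$. The group $C$ is torsion free and contains $H$ with finite index. So it is a finitely presented $PD^n$ group \cite[Proposition VIII.10.2]{Brown}, and $\widetilde{K}_0(\Z C)=0$. The stabiliser $G_e$ of any oriented edge $e$ of $T$ is conjugate to $C$.

Identify each oriented edge with its initial half, which is an edge of the barycentric subdivision $T'$. Call two distinct oriented edges \emph{adjacent} if they share a vertex of $T'$, that is, if they are reverses of one another or have the same initial vertex.

Give the edges of $T$ length one. Let $T_e$ be the closed subtree which starts two thirds of the way along $e$ and contains everything beyond. Choose an equivariant map $f\colon\tM\to T$ transverse to the starting points of these subtrees, and put $R^0_e=f^{-1}(T_e)$. Then $\partial R^0_e/G_e$ is a closed hypersurface in $M$. Since $T$ has no vertex of valence one, $T_e$ is unbounded, and since $f(\tM)$ is coarsely dense in $T$, so is $f(R^0_e)$. Hence $R^0_e/G_e$ is non-compact. The same applies to $R^0_{\bar e}$, which is disjoint from $R^0_e$. So $R^0_e$ is a half-space for $G_e$, and the family $(R^0_e)$ is an example of the following.

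\begin{definition}
A \emph{system} consists of a half-space $R_e$ for each $G_e$ such that
\begin{enumerate}
\item[(S1)] $gR_e=R_{ge}$ for all $g\in G$, and $R_e/G_e$ agrees with $R^0_e/G_e$ outside a compact set;
\item[(S2)] $R_d\cap R_e=\emptyset$ whenever $d$ and $e$ are adjacent.
\end{enumerate}
\end{definition}

For a system $(R_e)$ and a vertex $v$ of $T'$, put
\[
W_v=\tM\setminus\bigcup_{e\ni v}\Int R_e .
\]
\emph{The family of all the $W_v$ is locally finite in $\tM$, and so is the family $(R_e)_{e\ni v}$ for each $v$.} For $(R^0_e)$ this holds because these families are pulled back from locally finite families in $T$. It follows in general because, by (S1) and the properness of the action, the symmetric differences $R_e\triangle R^0_e$ form a locally finite family.

Trimming one $R_e$, and its translates correspondingly, turns a system into a system. Enlarging a half-space endangers (S2), and the next lemma deals with this.

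\begin{lemma}\label{tunnel}
There is a system in which every $R_e$ is $2$-connected.
\end{lemma}

\begin{proof}
Fix $e$ and suppose that $R_e$ is $(k-1)$-connected, $0\leq k\leq 2$. We make it $k$-connected without changing $\pi_0$, $\pi_1$ or $\pi_2$ of the half-spaces outside its orbit. This suffices, as there are at most two orbits.

By Lemmas \ref{boundary} and \ref{finite}(b), we may assume that finitely many $k$-spheres fill $R_e$. Push them into $\Int R_e$ and span them by $(k+1)$-discs in $\tM$. Since $2(k+1)<n+1$, we may assume that these discs project to disjoint embedded discs in $M$. Thicken them to \emph{tubes} $\tau=D^{k+1}\times\Delta$, where $\Delta$ is an $(n-k)$-ball, so that the tubes still embed disjointly in $M$ and $\partial D\times\Delta\subset\Int R_e$. The translates $g\tau$ are pairwise disjoint. We say that $g\tau$ \emph{belongs} to $ge$.

\smallskip
\noindent\emph{Drilling.} For each oriented edge $d$, let $\mathcal T_d$ be the set of tubes which belong to $d$ or to an edge adjacent to $d$. Only finitely many $G_d$-orbits in $\mathcal T_d$ meet $R_d$. Indeed, if $g\tau\in\mathcal T_d$ meets $R_d$, then $g^{-1}d$ is equal or adjacent to $e$ and $R_{g^{-1}d}$ meets $\tau$. By local finiteness this leaves finitely many choices for $g^{-1}d$.

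Move the hypersurfaces $\partial R_d$ slightly and equivariantly into $R_d$, making them transverse to the core discs of these tubes and then, within those discs, to their boundaries. After shrinking $\Delta$, the half-space $R_d$ meets each tube $D\times\Delta$ of $\mathcal T_d$ in a product $L\times\Delta$, where $L\subset D$ is a compact submanifold whose frontier is transverse to $\partial D$.

Let $R_d^-$ be the closure of $R_d\setminus\bigcup\mathcal T_d$. We recover $R_d$ from this manifold by attaching each $L\times\Delta$ along
\[
(L\times\partial\Delta)\cup\big((L\cap\partial D)\times\Delta\big).
\]
The pair $(L,L\cap\partial D)$ has dimension at most three and can be triangulated, so this amounts to attaching cells of dimension at least $\dim\Delta=n-k\geq4$. Hence $(R_d,R_d^-)$ is $3$-connected.

\smallskip
\noindent\emph{Adding handles.} Let $R'_d$ be the union of $R_d^-$ with the thinner tubes $D\times\frac12\Delta$, one for each tube belonging to $d$. These are $(k+1)$-handles, attached along $\partial D\times\frac12\Delta$. Since the chosen spheres fill $R_e$ and $(R_e,R_e^-)$ is $3$-connected, $R'_e$ is $k$-connected. For $d$ outside the orbit of $e$ we have $R'_d=R_d^-$, which has the same $\pi_0$, $\pi_1$ and $\pi_2$ as $R_d$.

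The changes are equivariant and compact modulo $G_d$, so (S1) holds. For (S2), let $c$ and $d$ be adjacent. Then $R^-_c$ and $R^-_d$ are disjoint, as are distinct handles. The tube around a handle of $R'_d$ has been drilled out of $R_c$, so the handle could meet $R_c^-$ only in its attaching region. That region lies in $R_d$, which misses $R_c$. Thus $(R'_d)$ is a system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{tunnel} and \ref{collar}, there is a system in which each $R_e$ is simply connected and deformation retracts to $\partial R_e$. By (S2) and local finiteness, each $W_v$ is a manifold with boundary $\bigsqcup_{e\ni v}\partial R_e$ and is a deformation retract of $\tM$. So $W_v$ is contractible.

If $v$ is the midpoint of $e$, then $G_e$ acts freely and cocompactly on $W_v$. For $q\geq1$ we obtain
\[
H_q(\partial W_v)\cong H_{q+1}(W_v,\partial W_v)\cong H_c^{n-q}(W_v)\cong H^{n-q}(G_e;\Z G_e)=0 .
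\]
Being simply connected, each $\partial R_e$ is therefore contractible too.

Take the disjoint union of the $W_v$ over all vertices of $T'$ and, for each edge $e$ of $T'$, identify the two copies of $\partial R_e$. The result is an $(n+1)$-manifold $X$ without boundary. It is contractible, since it consists of contractible pieces glued along contractible boundary components in the pattern of a tree. The group $G$ acts on $X$, and the inclusions $W_v\subset\tM$ define an equivariant map $X\to\tM$, which is proper by local finiteness. So the action on $X$ is free, proper and cocompact. Hence $M'=X/G$ is a closed aspherical manifold, and the induced map $h\colon M'\to M$ is a homotopy equivalence.

Choose $e$ with $G_e=C$. In $X$ the distinct translates of $\partial R_e$ are disjoint, and its stabiliser $C$ preserves each of the two pieces which it bounds. So $N'=\partial R_e/C$ is a closed manifold with a two sided embedding $i\colon N'\to M'$. Let $p\colon N_0=\partial R_e/H\to N'$ be the covering map, which has finite degree $[C:H]$. Since $N_0$ is aspherical with fundamental group $H$, the isomorphism $j_*\colon\pi_1(N)\to H$ is induced by a homotopy equivalence $h'\colon N\to N_0$.

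The manifolds $M'$ and $N_0$ are orientable, because $H_{n+1}(M')\cong H_{n+1}(M)$ and $H_n(N_0)\cong H_n(N)$ are non-zero. Finally, $h\circ i\circ p\circ h'$ and $j$ induce the same homomorphism of fundamental groups, and so they are homotopic, as $M$ is aspherical.
\end{proof}

\end{document}
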